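# Strong approximation of Sobolev maps below the bubbling threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Schaftingen proved that a limit of smooth maps $M^m\to N$ with equi-integrable $p$-energy is a strong $W^{1,p}$ limit of smooth maps. We show that the only energy concentration that can obstruct strong approximation lies on $(m-p)$-rectifiable sets and has density at least the least energy of a nontrivial bubble. This threshold is optimal for every target. We also prove that the least possible defect of equi-integrability equals the gap between the relaxed energy and the energy, and that this gap is carried by a rectifiable set. No topological assumption is made on $M$ or $N$.

## 1. Introduction

Let $M$ be a smooth compact Riemannian $m$-manifold, possibly with boundary, with volume measure $dx$. Let $N\subset\mathbb R^L$ be a smooth compact submanifold without boundary. Write $H$ for the closure of $C^\infty(M,N)$ in $W^{1,p}(M,N)$ for the norm $(\int|v|^p+|Dv|^p)^{1/p}$, where $|Dv|$ is the Hilbert–Schmidt norm. Lipschitz maps belong to $H$, by mollification and projection.

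An *approximating sequence* for $u\in W^{1,p}(M,N)$ is a sequence $u_n\in C^\infty(M,N)$ that is bounded in $W^{1,p}$ and converges to $u$ in $L^p$. It has *energy measure* $\mu$ if $|Du_n|^p\,dx\rightharpoonup\mu$ weakly as measures. Some subsequence always has an energy measure.

### Known results

If $p\ge m$ or $p\notin\mathbb N$, every map with an approximating sequence lies in $H$ (see [B, HL]). We therefore assume throughout that
$$p\in\{1,\dots,m-1\},\qquad d=m-p.$$
In this range, the strongest criterion I know for arbitrary $M$ and $N$ in terms of the energy of the sequence is Van Schaftingen's theorem [VS, Theorem 1.1]: *if $|Du_n|^p$ is equi-integrable, then $u\in H$.* The case $p=1$ is due to Hang [Ha].

More is known under extra hypotheses.

- When homology detects the obstruction, for instance for $N=\mathbb S^p$, the theory of currents describes concentration and computes the relaxed energy [BBC, GMS, GM, Mu].
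- For $m=p+1$ and $N$ simply connected, Hardt and Rivière [HR] connect the rational homotopy singularities of a weak limit by a rectifiable set.
- For $m=p+1$ and $\pi_1(N)$ acting trivially on $\pi_p(N)$, Canevari and Orlandi [CO] characterize the strong and weak closures by a singular chain. They estimate the relaxed energy up to multiplicative constants.
- Lin [Li] proved rectifiability of defect measures for stationary harmonic maps and for minimizing sequences.
- In the critical dimension $m=p$, Detaille and Van Schaftingen [DV] computed the exact cost of changing homotopy class.

### New results

A *bubble* at $c\in N$ is a Lipschitz map $b:\mathbb R^p\to N$ equal to $c$ outside a compact set. For $\alpha\in\pi_p(N,c)$ put
$$\mathcal E(\alpha)=\inf\Big\{\int_{\mathbb R^p}|Db|^p:\ b\text{ is a bubble in the class }\alpha\Big\}.$$
Let $S\subset[0,\infty)$ be the closure of the set of all these numbers, as $c$ and $\alpha$ vary. Set
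$$\lfloor t\rfloor_S=\max(S\cap[0,t]),\qquad \varepsilon_N=\inf\{\mathcal E(\alpha):\alpha\text{ nontrivial}\}.$$

We have $\varepsilon_N\in(0,\infty]$, by the classical averaging argument. Indeed, by Poincaré's inequality the averages of $b$ over balls of radius $t$ lie within $C\|Db\|_{L^p}$ of $N$, and they tend uniformly to $c$ as $t\to\infty$. If the energy is small, projecting them onto $N$ gives a null-homotopy. For $N=\mathbb S^p$ one has $\varepsilon_N=p^{p/2}|\mathbb S^p|$ and $S=\{0,\varepsilon_N,2\varepsilon_N,\dots\}$ (see [DV]).

Call a finite measure *rectifiable* if it equals $\vartheta\,\mathcal H^d\llcorner\Sigma$ for a countably $d$-rectifiable Borel set $\Sigma\subset\operatorname{int}M$. Call it *quantized* if moreover $\vartheta$ takes its values in $S\setminus\{0\}$. In that case $\vartheta\ge\varepsilon_N$ and $\mathcal H^d(\Sigma)<\infty$. The set $\Sigma$ may be empty.

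The rectifiable measures below a finite measure $\mu$ are stable under countable suprema. Hence there is a largest one, which we write as
$$\mu^{\rm rect}=\theta_\mu\,\mathcal H^d\llcorner R_\mu .$$

**Theorem 1.** *Let $u$ have an approximating sequence with energy measure $\mu$. Then there are a quantized measure $\nu\le\mu$ and an approximating sequence $(v_n)$ for $u$ such that*
$$|Dv_n-Du|^p\,dx\rightharpoonup\nu,\qquad |Dv_n|^p\,dx\rightharpoonup|Du|^p\,dx+\nu .$$
*Consequently*
$$\operatorname{dist}(u,H)^p\le\int_{R_\mu}\lfloor\theta_\mu\rfloor_S\,d\mathcal H^d. \tag{1}$$
*In particular, if $\theta_\mu<\varepsilon_N$ holds $\mathcal H^d$-almost everywhere on $R_\mu$, then $u\in H$.*

Equi-integrability implies $\mu\ll dx$, hence $\mu^{\rm rect}=0$. So Theorem 1 contains [VS, Theorem 1.1]. It also allows any finite amount of diffuse concentration, and of concentration on $\mathcal H^d$-null sets, on purely unrectifiable sets and on $\partial M$.

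The threshold cannot be raised on any rectifiable set.

**Theorem 2.** *Let $\lambda$ be a finite measure on $M$ with $\theta_\lambda>\varepsilon_N$ on a subset of $R_\lambda$ of positive $\mathcal H^d$-measure. Then some $u\in W^{1,p}(M,N)\setminus H$ has an approximating sequence with energy measure $\mu\le|Du|^p\,dx+\lambda$.*

Define the relaxed energy and the defect of equi-integrability by
$$\overline E(u)=\inf_{(u_n)}\liminf_{n\to\infty}\int_M|Du_n|^p,\qquad \operatorname{ei}(u_n)=\lim_{t\to\infty}\limsup_{n\to\infty}\int_M(|Du_n|-t)_+^p,$$
where the infimum is over approximating sequences. The theorem of [VS] is the case of zero defect in the following identity.

**Corollary 3.** *If $u$ has an approximating sequence, then*
$$\min\operatorname{ei}(u_n)=\min\limsup_{n\to\infty}\int_M|Du_n-Du|^p=\overline E(u)-\int_M|Du|^p,$$
*the minima being over approximating sequences for $u$. Moreover, if $\mu$ is the energy measure of such a sequence and $\mu(M)=\overline E(u)$, then $\mu-|Du|^p\,dx$ is quantized.*

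Equi-integrability is also needed in only $m-p+1$ directions.

**Corollary 4.** *Let $\mathcal V\subset TM$ be a smooth subbundle of rank $d+1$, and let $D_{\mathcal V}$ denote the restriction of the differential to $\mathcal V$. If $u$ has an approximating sequence with $|D_{\mathcal V}u_n|^p$ equi-integrable, then $u\in H$. Rank $d$ does not suffice when $M$ is a Euclidean ball and $\varepsilon_N<\infty$.*

The higher-order theorem of [VS] improves in the same way.

**Corollary 5.** *Let $\partial M=\emptyset$ and $p=kq$, with $k\ge2$ an integer and $q\ge1$. Let $u_n\in C^\infty(M,N)$ be bounded in $W^{k,q}$ and converge in $L^q$ to $u\in W^{k,q}(M,N)$. If $|D^ku_n|^q\,dx\rightharpoonup\lambda$ with $\lambda^{\rm rect}=0$, then $u$ is a strong $W^{k,q}$ limit of smooth maps into $N$.*

These results concern maps that have an approximating sequence. They do not decide which maps have one.

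### Method

We choose a minimal defect measure and show that its blow-ups are almost minimizing. We then compare them with maps built on cubical grids.

The localization is in the spirit of the global method for relaxation [BFM]. The comparison maps use the shrinking construction familiar from [B, HL] and a topological version of Luckhaus's interpolation [Lu]. Removing unrectifiable sets by projection is a classical idea from the Plateau problem. The proof of Theorem 1 uses neither [VS] nor any known criterion for strong approximability.

We use the Vitali covering theorem and the differentiation theorem for Radon measures, which hold for geodesic balls [F, §§2.8–2.9]. We also use the following facts [Ma, Chapters 6, 15, 16, 18].

- **(G1)** For a finite measure $\nu$, the set where $\limsup_{r\to0}r^{-d}\nu(B_r(x))>0$ is $\sigma$-finite for $\mathcal H^d$. A Borel set of finite $\mathcal H^d$-measure splits into a rectifiable and a purely unrectifiable part.
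- **(G2)** (Besicovitch–Federer.) A compact purely $d$-unrectifiable subset of $\mathbb R^m$ of finite $\mathcal H^d$-measure has null projection onto almost every $d$-plane.
- **(G3)** At almost every point $x$ of a rectifiable measure $\vartheta\mathcal H^d\llcorner\Sigma$, its blow-ups normalized by $r^{-d}$ converge to $\vartheta(x)\mathcal H^d\llcorner P$ for some $d$-plane $P$.

All balls are closed.

## 2. Minimal defect measures

Let $\mathcal D(u)$ be the set of weak limits of $|Du_n-Du|^p\,dx$ along approximating sequences. Allowing $u_n\in H$, in particular Lipschitz $u_n$, gives the same set. By a diagonal argument, $\{\nu\in\mathcal D(u):\nu(M)\le C\}$ is weakly compact.

Call $\nu\in\mathcal D(u)$ *minimal* if no other element of $\mathcal D(u)$ is below it. Every $\nu_0\in\mathcal D(u)$ dominates a minimal element: minimize the mass over the compact set $\{\nu\in\mathcal D(u):\nu\le\nu_0\}$.

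We write $\mu^s$ for the part of $\mu$ that is singular with respect to $dx$. We often use the inequality
$$\big||a+b|^p-|a|^p\big|\le\eta|a|^p+C_\eta|b|^p\qquad(\eta>0). \tag{2}$$

**Lemma 6.** *If $|Du_n|^p\,dx\rightharpoonup\mu$ and $|Du_n-Du|^p\,dx\rightharpoonup\nu$, then $\mu^s=\nu^s$. If $\nu$ is singular, then $\mu=|Du|^p\,dx+\nu$.*

*Proof.* By (2),
$$|\mu-\nu|\le\eta\nu+C_\eta|Du|^p\,dx,\qquad \big|\mu-|Du|^p\,dx\big|\le\eta|Du|^p\,dx+C_\eta\nu.$$
Take singular parts in the first inequality and absolutely continuous parts in the second. Then let $\eta\to0$. ∎

Fix a minimal $\nu$ and an approximating sequence with $\nu_n:=|Du_n-Du|^p\,dx\rightharpoonup\nu$.

**Lemma 7.** $\nu(\partial M)=0$.

*Proof.* Let $\Psi_t:M\to\operatorname{int}M$, $t>0$, be the flow of a smooth vector field pointing strictly inward along $\partial M$. As $t\to0$, we have $\Psi_t\to\mathrm{id}$ in $C^1$ and $u\circ\Psi_t\to u$ in $W^{1,p}$. Since $\Psi_t(M)$ is compact, every continuous $\varphi\ge0$ satisfies
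$$\limsup_{t\to0}\limsup_{n\to\infty}\int_M\varphi\,|D((u_n-u)\circ\Psi_t)|^p\le\int_{\operatorname{int}M}\varphi\,d\nu .$$
A diagonal sequence of the maps $u_n\circ\Psi_t$ therefore gives an element of $\mathcal D(u)$ below $\nu\llcorner\operatorname{int}M$. By minimality it equals $\nu$. ∎

For a small geodesic ball $B\subset\operatorname{int}M$, define the possible gain of energy by
$$\gamma_n(B)=\nu_n(B)-\inf\Big\{\int_B|Dv-Du|^p:\ v\in\operatorname{Lip}(M,N),\ v=u_n\text{ outside }B\Big\}.$$
Put $\gamma(B)=\liminf_n\gamma_n(B)\ge0$.

**Lemma 8.** *For $\nu$-almost every $x$, we have $\gamma(B_r(x))=o(\nu(B_r(x)))$ as $r\to0$.*

*Proof.* Otherwise there are $\kappa,\beta>0$ and a set of outer $\nu$-measure greater than $\beta$ on which $\limsup_{r\to0}\gamma(B_r(x))/\nu(B_r(x))>\kappa$. For each integer $i$, Vitali's theorem gives finitely many disjoint balls $B_j$ of radii less than $1/i$ with
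$$\gamma(B_j)>\kappa\nu(B_j),\qquad \sum_j\nu(B_j)>\beta.$$
For a large $n_i\ge i$, we can thus modify $u_{n_i}$ inside these balls to get a Lipschitz map $v_i$ with
$$\int_{B_j}|Dv_i-Du|^p\le\nu_{n_i}(B_j)-\kappa\nu(B_j)\quad\text{for all }j.$$
The energies of the $v_i$ are bounded. Poincaré's inequality in each ball gives $\|v_i-u_{n_i}\|_{L^p}\le C/i$, so $v_i\to u$ in $L^p$.

Let $\nu'\in\mathcal D(u)$ be a subsequential limit of $|Dv_i-Du|^p\,dx$. The mass has not increased in any ball, and the radii tend to zero. Testing with nonnegative continuous functions therefore gives $\nu'\le\nu$. But $\nu'(M)\le\nu(M)-\kappa\beta$, which contradicts minimality. ∎

## 3. Two extension lemmas

A *complex* is a finite union of closed cells of dimension at most $m$ from a cubical grid of mesh $\ell$ in $\mathbb R^m$ or $\mathbb R^{m+1}$. For a Lipschitz map $F$ on a complex $Z$, set
$$e(F,Z)=\sum_{\sigma\subset Z}\ell^{\,m-\dim\sigma}\int_\sigma|D(F|_\sigma)|^p .$$
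The sum is over cells of all dimensions, and vertices contribute zero. Let $\Pi$ be the nearest-point projection onto $N$, defined near $N$.

**Lemma 9 (filling).** *Let $A\subset Z$ be a subcomplex containing the $p$-skeleton of $Z$. Let $F:A\to N$ be Lipschitz and have a continuous extension $Z\to N$. For every $\eta>0$, it has a Lipschitz extension $Z\to N$ with*
$$e(F,Z)\le C(m)\,e(F,A)+\eta .$$

*Proof.* First, a Lipschitz map on a subcomplex that extends continuously to $Z$ also has a Lipschitz extension into $N$. To see this, take an $\mathbb R^L$-valued Lipschitz extension near the subcomplex. Join it by a cutoff to a uniform Lipschitz approximation of the continuous extension, and apply $\Pi$.

Now proceed by induction on $j=p+1,\dots,m$. Suppose that $F$ is defined and Lipschitz on the union of $A$ and the $(j-1)$-skeleton, and has a Lipschitz extension $G:Z\to N$. Identify a $j$-cell $\sigma\not\subset A$ with $[-\ell/2,\ell/2]^j$. For $0<s<1$, put
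$$F(y)=G\Big(\frac{y}{\max\{s,\,2|y|_\infty/\ell\}}\Big),\qquad y\in\sigma .$$
Then
$$\int_\sigma|DF|^p\le s^{j-p}\int_\sigma|DG|^p+C\ell\int_s^1t^{j-1-p}\,dt\int_{\partial\sigma}|D(F|_{\partial\sigma})|^p .$$
Since $j>p$, the first term is arbitrarily small for small $s$, and the integral in $t$ is at most $1$.

Letting $s$ increase to $1$ deforms the new map to $G$ relative to $\partial\sigma$. By the homotopy extension property it still extends continuously to $Z$, so the induction continues. Each cell is a face of a bounded number of cells, and summing gives the estimate. ∎

### The class of a cell

For $c\in N$, let $V_c$ be the geodesic ball about $c$ of a fixed radius smaller than the injectivity radius of $N$. Fix $\delta>0$ such that $\Pi$ is smooth on the closed $\delta$-neighbourhood of $N$ and maps $\{\xi:|\xi-c|\le\delta\}$ into $V_c$ for every $c$. The collapsing map $\chi:N\to N/V_c$ is a homotopy equivalence.

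Let $\sigma$ be an oriented $p$-cell, and let $f:\sigma\to N$ be Lipschitz with $|f-c|\le\delta$ on $\partial\sigma$. Then $\chi\circ f$ is constant on $\partial\sigma$, so it defines a class
$$[f,\sigma]\in\pi_p(N/V_c,\chi(c))\cong\pi_p(N,c).$$
These classes have three properties, all valid for $p=1$ as well.

**(T1)** *If $[f,\sigma]=[g,\sigma]$, every $V_c$-valued homotopy from $f|_{\partial\sigma}$ to $g|_{\partial\sigma}$ extends to a homotopy from $f$ to $g$.*

Indeed, the resulting map on $\partial(\sigma\times[0,1])$ becomes null-homotopic after composition with $\chi$. Hence it is null-homotopic.

**(T2)** *Let $f$ be Lipschitz on a $(p+1)$-cell, with $|f-c|\le\delta$ on its $(p-1)$-skeleton. Suppose that all its $p$-faces, except possibly two opposite ones, have trivial class. Then those two faces, oriented in parallel, have the same class.*

Indeed, by homotopy extension we can deform $\chi\circ f$, keeping it fixed on the two faces, until it is constant on all the others.

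**(T3)** $\displaystyle\mathcal E([f,\sigma])\le\int_\sigma|Df|^p+C_\ell\Big(e(f,\partial\sigma)+\sup_{\partial\sigma}|f-c|^p\Big).$

To see this, centre $\sigma$ at the origin. Extend $f$ by $(1+t)y\mapsto\Pi((1-t)f(y)+tc)$ for $y\in\partial\sigma$ and $0\le t\le1$, and by $c$ outside $2\sigma$. This is a bubble in the class $[f,\sigma]$, and its energy obeys the stated bound.

### Gluing

Give $Q=[-1,1]^m$ the grid of mesh $\ell$, where $2/\ell\ge4$ is an integer. Let $X^j$ and $Y^j$ be the $j$-skeleta of $Q$ and $\partial Q$.

**Lemma 10 (gluing).** *Let $f,g:Q\to N$ be Lipschitz, with $|f-c|\le\delta$ and $|g-c|\le\delta$ on $Y^{p-1}$. Suppose $[f,\sigma]=[g,\sigma]$ for every $p$-cell $\sigma\subset\partial Q$. For every $\eta>0$ there is a Lipschitz map $h:Q\to N$ with $h=f$ on $\partial Q$, with $h(y)=g(y/(1-\ell))$ on $(1-\ell)Q$, and with*
$$\int_{Q\setminus(1-\ell)Q}|Dh|^p\le C\Big(e(f,\partial Q)+e(g,\partial Q)+\ell^{1-p}\sup_{Y^{p-1}}|f-g|^p\Big)+\eta .$$
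*The constant $C$ depends only on $m$ and $N$.*

*Proof.* Put $I=[0,\ell]$ and $A_j=(Q\times\partial I)\cup(Y^j\times I)$. Define $F$ on $A_{p-1}$ to be $f$ on $Q\times\{0\}$, to be $g$ on $Q\times\{\ell\}$, and by
$$F(y,t)=\Pi\big((1-t/\ell)f(y)+(t/\ell)g(y)\big)\quad\text{on }Y^{p-1}\times I .$$
By (T1), $F$ extends continuously to $A_p$.

We claim that $F|_{A_{p-1}}$ extends to $Q\times I$. Collapsing each of the two copies of $Q$ shows that $A_j$ is homotopy equivalent to the suspension of $Y^j$. The space $Y^p$ is $(p-1)$-connected, being the $p$-skeleton of a sphere of dimension $m-1\ge p$. So $A_p$ is $p$-connected. On the other hand, $A_{p-1}$ has the homotopy type of a $p$-dimensional complex. Hence the inclusion $A_{p-1}\to A_p$ is null-homotopic, and so is $F|_{A_{p-1}}$. The claim follows by homotopy extension.

Apply Lemma 9 with $Z=\partial Q\times I$ and $A=Z\cap A_{p-1}$, which contains the $p$-skeleton of $Z$. Since $\partial Q$ has at most $C\ell^{1-m}$ cells, $e(F,A)$ is at most a constant times the bracket in the statement. Finally, set $h((1-t)y)=F(y,t)$ for $(y,t)\in Z$. This change of variables is bi-Lipschitz, uniformly in $\ell$. ∎

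## 4. Almost minimizing sequences

Let $B_*\subset\mathbb R^m$ be the ball about $0$ of radius $\rho=2\sqrt m$, and let $Q_0=[-\frac12,\frac12]^m$. For $a\in Q_0$ we have
$$Q_0\subset a+Q\subset3Q_0\subset\operatorname{int}B_*.$$
Consider smooth maps $f_i,w_i:B_*\to N$ and numbers $\Lambda_i>0$ with the following two properties.

**(A1)** $\displaystyle\|Dw_i\|_\infty^p+\|D^2w_i\|_\infty^p+\int_{B_*}|Df_i|^p=O(\Lambda_i)$ and $\displaystyle\int_{B_*}|f_i-w_i|^p=o(\Lambda_i)$.

**(A2)** Uniformly over $a\in Q_0$ and Lipschitz maps $h:a+Q\to N$ equal to $f_i$ on $a+\partial Q$,
$$\int_{a+Q}|Df_i-Dw_i|^p\le\int_{a+Q}|Dh-Dw_i|^p+o(\Lambda_i).$$

**Proposition 11.** *Assume (A1) and (A2).*

*(i) If $\Lambda_i\to0$, then*
$$\liminf_{i\to\infty}\Lambda_i^{-1}\int_{Q_0}|Df_i-Dw_i|^p=0. \tag{3}$$

*(ii) Suppose that each $w_i$ is constant. Suppose there are open sets $U_i\subset\mathbb R^m$ such that $\int_{B_*\setminus U_i}|Df_i|^p=o(\Lambda_i)$, and $\mathcal L^d(\pi(U_i))\to0$ for every coordinate projection $\pi:\mathbb R^m\to\mathbb R^d$. Then (3) holds.*

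*(iii) Suppose that each $w_i$ is constant, that $\Lambda_i=1$, and that $|Df_i|^p\,dy\rightharpoonup\theta\,\mathcal H^d\llcorner P$ in $\operatorname{int}B_*$, where $\theta$ is a constant and $P=\mathbb R^d\times\{0\}$. Then $\theta\in S$.*

*Proof.* Fix the mesh $\ell$. Constants $C$ are independent of $i$ and $\ell$. The notation $o(\cdot)$ refers to $i\to\infty$ with $\ell$ fixed. We pass to subsequences freely, and they may depend on $\ell$.

We use two consequences of Fubini's theorem. First, since $\mathcal H^j(Y^j)\le C\ell^{j+1-m}$,
$$\int_{Q_0}J_i(a)\,da\le C,\qquad\text{where }J_i(a)=\frac{e(f_i,a+\partial Q)}{\ell\Lambda_i}. \tag{4}$$
Second, let $\phi_i\ge0$ be Borel functions with $\int_{3Q_0}\phi_i\to0$. Along a subsequence for which these integrals are summable, almost every $a\in Q_0$ satisfies
$$\int_{a+\sigma}\phi_i\,d\mathcal H^{\dim\sigma}\to0\quad\text{for every cell }\sigma\subset Q. \tag{5}$$
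Once $a$ has been chosen, we write $Q$, $X^j$, $Y^j$ for their translates by $a$.

**(i)** Take $\phi_i=|f_i-w_i|^p/\Lambda_i$. By (4) and Fatou's lemma, choose $a$ satisfying (5) and a subsequence with $e(f_i,\partial Q)\le C\ell\Lambda_i$.

On each $(p-1)$-cell of $\partial Q$, the functions $\Lambda_i^{-1/p}(f_i-w_i)$ are bounded in $W^{1,p}$ and tend to zero in $L^p$. In dimension $p-1$, the space $W^{1,p}$ embeds compactly in $C^0$. Hence
$$\sup_{Y^{p-1}}|f_i-w_i|^p=o(\Lambda_i).$$
For $p=1$ this is just (5).

Put $c_i=w_i(0)$. By (A1), $w_i-c_i\to0$ uniformly. For large $i$, the classes of $f_i$ and $w_i$ on the $p$-cells of $\partial Q$ are therefore defined, and those of $w_i$ are trivial. By (T3) we have $\mathcal E([f_i,\sigma])\to0$ on these cells. Since $\varepsilon_N>0$, the classes of $f_i$ are trivial too.

Apply Lemma 10 to $f_i$ and $w_i$ with $\eta=\ell\Lambda_i$, and call the result $h_i$. By (A1), both $e(w_i,\partial Q)$ and the energy of $w_i$ in the shell are at most $C\ell\Lambda_i$. On the inner cube, (A1) gives $|Dh_i-Dw_i|\le C\ell\Lambda_i^{1/p}$. Thus
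$$\int_Q|Dh_i-Dw_i|^p\le C\ell\Lambda_i+o(\Lambda_i).$$
By (A2), the lower limit in (3) is at most $C\ell$. Let $\ell\to0$.

**(ii)** Let $\sigma$ be a $p$-cell and $\pi$ the coordinate projection along $\sigma$. The set of $a\in Q_0$ for which $a+\sigma$ meets $U_i$ has measure at most $\mathcal L^d(\pi(U_i))$. Pass to a subsequence for which these measures are summable. For almost every $a$, the translated $p$-skeleton then misses $U_i$ for all large $i$.

Take $\phi_i=\Lambda_i^{-1}|Df_i|^p\,\mathbf 1_{B_*\setminus U_i}$. By (4), (5) and Fatou's lemma, we can choose $a$ and a subsequence with
$$e(f_i,X^p)=o(\Lambda_i),\qquad e(f_i,\partial Q)\le C\ell\Lambda_i .$$
Apply Lemma 9 with $Z=Q$, $A=X^p\cup\partial Q$ and $F=f_i|_A$. It gives $h_i$, equal to $f_i$ on $\partial Q$, with $\int_Q|Dh_i|^p\le C\ell\Lambda_i+o(\Lambda_i)$. Conclude from (A2) as before.

**(iii)** Write $w_i=c_i$, and use coordinates $(y,z)\in\mathbb R^d\times\mathbb R^p$. Take
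$$\phi_i=|z|\,|Df_i|^p+|f_i-c_i|^p,$$
whose integral over $3Q_0$ tends to zero. Let $y_0=(1,\dots,1)\in\mathbb R^d$ and
$$T_i(a)=\int_{a+(\{y_0\}\times[-1,1]^p)}|Df_i|^p\,d\mathcal H^p .$$
The integral of $T_i$ over $Q_0$ is at most the energy of $f_i$ in $(y_0+[-\frac12,\frac12]^d)\times[-\frac32,\frac32]^p$. Its upper limit is therefore at most $\theta$.

Apply Fatou's lemma to $T_i+\sqrt\ell\,J_i$. For a set of $a$ of positive measure, there is a subsequence with
$$T_i(a)\le\theta+C\sqrt\ell,\qquad e(f_i,a+\partial Q)\le C\sqrt\ell . \tag{6}$$
Choose such an $a$ that satisfies (5), and for which $0\in\mathbb R^p$ is interior to a $p$-cell $\sigma_0$ of the translated grid in the $z$ variables.

The only cells of $X^p$ that meet $P$ are the cells $\{y\}\times\sigma_0$, with $y$ a vertex of the grid in $\mathbb R^d$. Call them *transversal*. On every other cell of $X^p$, (5) gives $f_i-c_i\to0$ in $W^{1,p}$. In particular $f_i-c_i\to0$ uniformly on $X^{p-1}$.

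By (T3), all non-transversal $p$-cells have trivial class for large $i$. Apply (T2) to the products of edges with $\sigma_0$. It shows that all transversal cells have the same class $\alpha_i\in\pi_p(N,c_i)$. One of them lies in the slice defining $T_i(a)$, so (T3) and (6) give
$$\mathcal E(\alpha_i)\le\theta+C\sqrt\ell+o(1). \tag{7}$$

By scale invariance, there is a bubble $b_i$ in the class $\alpha_i$, equal to $c_i$ outside $\sigma_0$, with energy at most $\mathcal E(\alpha_i)+1/i$. Put $g_i(y,z)=b_i(z)$. Then $g_i=c_i$ on $X^{p-1}$, and $g_i$ has the same class as $f_i$ on every $p$-cell.

The only cells of $\partial Q$ on which $g_i$ can be nonconstant have the form $\sigma'\times\sigma_0$. There are at most $C\ell^{1-d}$ of them, and each contributes $\ell^d\int|Db_i|^p$ to $e(g_i,\partial Q)$. Hence $e(g_i,\partial Q)\le C\ell$.

Now glue $f_i$ to $g_i$ by Lemma 10, and use (6) and (A2). This gives
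$$2^d\theta-o(1)\le\int_Q|Df_i|^p\le2^d\,\mathcal E(\alpha_i)+C\sqrt\ell+o(1).$$
Together with (7), it follows that $\operatorname{dist}(\theta,S)\le C\sqrt\ell$. Since $S$ is closed and $\ell$ is arbitrarily small, $\theta\in S$. ∎

## 5. Proof of Theorem 1

**Proposition 12.** *Every minimal $\nu\in\mathcal D(u)$ is quantized.*

*Proof.* Keep the notation of Section 2. By Lemmas 7 and 8 and differentiation of measures, $\nu$-almost every $x$ is an interior point, satisfies the conclusion of Lemma 8, and is of one of two types.

- **Type (a).** The ratio $r^{-m}\nu(B_r(x))$ has a finite positive limit. Moreover $x$ is an $L^p$-Lebesgue point of $Du$ and a point of $L^p$-differentiability of $u$, with $u(x)\in N$ and with $Du(x)$ taking values in $T_{u(x)}N$.
- **Type (s).** $r^m+\int_{B_r(x)}|Du|^p=o(\nu(B_r(x)))$.

Call such points *good*. For the singular part $\nu^s$, almost every point is of type (s).

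**Step 0: blowing up at a good point.** Fix an orthonormal frame at a good point $x$, and radii $r_i\to0$. Put
$$\psi_i(y)=\exp_x(r_iy),\qquad B_i=\psi_i(B_*),\qquad\Lambda_i=r_i^{-d}\nu(B_i).$$
Define probability measures on $B_*$ by $\tau_i(A)=\nu(\psi_i(A))/\nu(B_i)$. For both types, $r_i^p=O(\Lambda_i)$.

In type (a), let $w_i(y)=\Pi(u(x)+r_iDu(x)y)$. In type (s), let $w_i$ be a point of $N$ nearest to the mean of $u\circ\psi_i$ on $B_*$. The bounds on $w_i$ in (A1) hold in both cases. Moreover
$$\|u\circ\psi_i-w_i\|_{W^{1,p}(B_*)}^p=o(\Lambda_i), \tag{8}$$
by differentiability in type (a) and by Poincaré's inequality in type (s).

Let compact sets $F_i\subset B_*$ be given, possibly empty. Fix a countable dense family of test functions in $C_c(\operatorname{int}B_*)$. For each $i$, choose $n_i$ so that each of the following quantities is at most $\nu(B_i)/i$:

- $\gamma_{n_i}(B_i)-\gamma(B_i)$;
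- $r_i^{-p}\int_M|u_{n_i}-u|^p$;
- $(\nu_{n_i}-\nu)(B_i)$ and $(\nu_{n_i}-\nu)(\psi_i(F_i))$;
- $\big|\int\varphi\circ\psi_i^{-1}\,d(\nu_{n_i}-\nu)\big|$, for the first $i$ test functions $\varphi$.

This is possible because the first bound holds for infinitely many indices and the others hold for all large indices. Set $f_i=u_{n_i}\circ\psi_i$.

The pulled-back metrics, divided by $r_i^2$, converge uniformly to the Euclidean metric. Under this rescaling, energies are multiplied by $r_i^{-d}$. In an energy integral of size $O(\Lambda_i)$, we may therefore use the Euclidean metric and replace $D(u\circ\psi_i)$ by $Dw_i$. By (2) and (8), the error is $o(\Lambda_i)$. This gives (A1), together with
$$\Lambda_i^{-1}|Df_i-Dw_i|^p\,dy-\tau_i\rightharpoonup0\quad\text{in }\operatorname{int}B_*, \tag{9}$$
$$\Lambda_i^{-1}\int_{F_i}|Df_i-Dw_i|^p\le\tau_i(F_i)+o(1). \tag{10}$$

It also gives (A2). Indeed, we need only consider $h$ with
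$$\int_{a+Q}|Dh-Dw_i|^p\le\int_{a+Q}|Df_i-Dw_i|^p=O(\Lambda_i).$$
The map $h\circ\psi_i^{-1}$, extended by $u_{n_i}$, is a competitor in the definition of $\gamma_{n_i}(B_i)$. By Lemma 8, $\gamma_{n_i}(B_i)=o(\nu(B_i))$, and (A2) follows.

Finally, since $\liminf_{r\to0}r^{-m}\nu(B_r(x))>0$, there are radii $r_i\to0$ with
$$\inf_i\frac{\nu(B_{r_i/4}(x))}{\nu(B_{\rho r_i}(x))}>0 .$$
Otherwise, iteration would show that $\nu(B_r(x))$ decays faster than every power of $r$. Call such radii *doubling*. By (9), conclusion (3) is false along doubling radii, whatever the frame.

**Step 1: positive upper density.** Suppose that $r^{-d}\nu(B_r(x))\to0$ at a good point. Then $\Lambda_i\to0$ along doubling radii, and Proposition 11(i) gives a contradiction. By (G1), $\nu$ is therefore carried by a Borel set that is $\sigma$-finite for $\mathcal H^d$.

**Step 2: rectifiability.** Let $K\subset\operatorname{int}M$ be compact and purely $d$-unrectifiable, with $\mathcal H^d(K)<\infty$. This includes all compact $\mathcal H^d$-null sets. We claim that $\nu(K)=0$.

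Suppose not. Since $K$ has zero volume, it contains a good point $x$ of type (s) with
$$\nu(B_r(x)\setminus K)=o(\nu(B_r(x))).$$
Let $K'=\exp_x^{-1}(K\cap B_{r_0}(x))$, in normal coordinates with $r_0$ small. By (G2), for almost every orthonormal frame at $x$, all coordinate projections of $K'$ onto $\mathbb R^d$ are null. Fix such a frame, and doubling radii $r_i$.

Since $r_i^{-1}K'$ is compact, it has an open neighbourhood $U_i$ whose coordinate projections all have measure less than $1/i$. Take $F_i=B_*\setminus U_i$ in Step 0. Then
$$\tau_i(F_i)\le\nu(B_i\setminus K)/\nu(B_i)\to0.$$
By (10), Proposition 11(ii) applies and gives a contradiction. This proves the claim.

By inner regularity, $\nu\ll\mathcal H^d$, and $\nu$ vanishes on the purely unrectifiable part of the set from Step 1. By the Radon–Nikodym theorem, $\nu=\vartheta\mathcal H^d\llcorner\Sigma$ is rectifiable, with $0<\vartheta<\infty$.

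**Step 3: the density lies in $S$.** Let $x$ be a good point of type (s) at which (G3) holds. Choose the frame so that the tangent plane is $P=\mathbb R^d\times\{0\}$, and take any $r_i\to0$.

Then $\Lambda_i$ has a finite positive limit, so (A1) and (A2) also hold with $1$ in place of $\Lambda_i$. By (9), $|Df_i|^p\,dy\rightharpoonup\vartheta(x)\mathcal H^d\llcorner P$. Proposition 11(iii) gives $\vartheta(x)\in S$. ∎

**Proof of Theorem 1.** Along a subsequence, $|Du_n-Du|^p\,dx\rightharpoonup\nu_0$. Choose a minimal $\nu\le\nu_0$, and an approximating sequence $(v_n)$ that generates it. By Proposition 12, $\nu$ is quantized, and in particular singular. Lemma 6 gives
$$\nu\le\nu_0^s=\mu^s,\qquad |Dv_n|^p\,dx\rightharpoonup|Du|^p\,dx+\nu.$$
Since $\nu$ is rectifiable, $\nu\le\mu^{\rm rect}$. Its density lies in $S$, so it is at most $\lfloor\theta_\mu\rfloor_S$. Finally $\operatorname{dist}(u,H)^p\le\nu(M)$, which proves (1). If $\theta_\mu<\varepsilon_N$ almost everywhere, the right side of (1) is zero. ∎

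## 6. Proofs of the corollaries

**Proof of Corollary 3.** Let $G=\min\{\nu(M):\nu\in\mathcal D(u)\}$. This is the middle term of the identity.

Consider any approximating sequence, and any energy measure $\mu$ of a subsequence. Theorem 1 and lower semicontinuity give a quantized $\nu\in\mathcal D(u)$ with
$$\nu\le\mu^s\le\mu-|Du|^p\,dx. \tag{11}$$
Hence $G\le\overline E(u)-\int|Du|^p$. Next,
$$|Du_n|^p\le(1+\eta)(|Du_n|-t)_+^p+C_\eta t^p.$$
Taking weak limits and singular parts gives $G\le\mu^s(M)\le\operatorname{ei}(u_n)$.

Conversely, let $(v_n)$ generate an element of $\mathcal D(u)$ of mass $G$. That element is minimal, hence singular. Lemma 6 gives $\int|Dv_n|^p\to\int|Du|^p+G$. Also
$$(|Dv_n|-t)_+\le|Dv_n-Du|+(|Du|-t)_+,$$
so $\operatorname{ei}(v_n)\le G$. This proves the identity.

If $\mu(M)=\overline E(u)$, the right side of (11) has mass $G\le\nu(M)$. It therefore equals $\nu$. ∎

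**Proof of Corollary 4.** Pass to a subsequence with energy measure $\mu$. For $t\ge1$, change the metric by multiplying lengths in $\mathcal V^\perp$, which has rank $p-1$, by $t$. Mark the new quantities with a subscript $t$. Then
$$dx_t=t^{p-1}dx,\qquad\mathcal H^d_t\ge\mathcal H^d,\qquad t^{-1}|Dv|\le|Dv|_t\le t^{-1}|Dv|+|D_{\mathcal V}v| .$$
Weak limits of $|D_{\mathcal V}u_n|^p\,dx$ are absolutely continuous. By (2), any subsequential energy measure $\mu_t$ for the new metric therefore satisfies $\mu_t^s\le\mu/t$.

Theorem 1, in the new metric, gives an approximating sequence $(v_n)$ with
$$|Dv_n-Du|_t^p\,dx_t\rightharpoonup\nu_t=\vartheta\,\mathcal H_t^d\llcorner\Sigma\le\mu^{\rm rect}/t,\qquad\vartheta\ge\varepsilon_N .$$
Thus $\theta_\mu\ge t\varepsilon_N$ almost everywhere on $\Sigma$. In the original metric,
$$\operatorname{dist}(u,H)^p\le t\,\nu_t(M)\le\mu^{\rm rect}(\{\theta_\mu\ge t\varepsilon_N\}).$$
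The right side tends to zero as $t\to\infty$, so $u\in H$. The statement about rank $d$ is proved at the end of Section 7. ∎

**Proof of Corollary 5.** We use the result of Bousquet, Ponce and Van Schaftingen [BPV], in the form applied in [VS, §3]: a map in $W^{k,q}(M,N)$ that is a strong $W^{1,kq}$ limit of smooth maps into $N$ is also a strong $W^{k,q}$ limit of such maps. It thus suffices to prove $u\in H$.

By the Gagliardo–Nirenberg inequality, $(u_n)$ is an approximating sequence in $W^{1,p}$. Pass to a subsequence with energy measure $\mu$. The derivatives of order less than $k$ converge strongly in $L^q$. Put
$$\lambda'=\lambda+\Big(|Du|^p+\sum_{j<k}|D^ju|^q\Big)dx .$$
On a coordinate ball $B_r$, let $\bar u$ be the mean of $u$. Since the maps are uniformly bounded, the scaled Gagliardo–Nirenberg inequality gives
$$\int_{B_r}|Du_n|^p\le C\int_{B_r}|\partial^ku_n|^q+Cr^{-p}\int_{B_r}|u_n-\bar u|^q .$$
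Letting $n\to\infty$ and using Poincaré's inequality, we get
$$r^{-d}\mu(B_{r/2})\le Cr^{-d}\lambda'(B_r)+C\big(r^{-d}\lambda'(B_r)\big)^{q/p}.$$

Since $\lambda^{\rm rect}=0$, the measures $\lambda'$ and $\mu^{\rm rect}$ are mutually singular. At $\mu^{\rm rect}$-almost every centre, differentiation and (G3) show that the right side tends to zero while the left side does not. Hence $\mu^{\rm rect}=0$, and Theorem 1 gives $u\in H$. ∎

## 7. Sharpness: proof of Theorem 2

We superpose two opposite dipoles, which cancel except over a prescribed compact set.

There are $t>\varepsilon_N$, a $d$-dimensional $C^1$ submanifold $\Gamma\subset\operatorname{int}M$, and a Borel set $E\subset\Gamma$ of positive measure with $t\,\mathcal H^d\llcorner E\le\lambda$. Choose a homotopically nontrivial bubble $b$ with energy $\beta<t$, equal to $c$ outside a compact subset of $(0,1)^p$.

Near a density point of $E$, take $C^1$ coordinates $(y,z)\in(-3s,3s)^d\times(-3s,3s)^p$ in which $\Gamma=\{z=0\}$. We can make their bi-Lipschitz constant as close to $1$ as we wish. Let $O=(-s,s)^d$, and choose a compact set $K\subset O$ of positive measure with $K\times\{0\}\subset E$. We first compute in the Euclidean metric.

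**The maps.** For a $1$-Lipschitz function $h:\mathbb R^d\to[0,s]$ vanishing outside $O$, put $b_h(y,z)=b(z/h(y))$ where $h(y)>0$, and $b_h=c$ elsewhere. This map is Lipschitz on each slice $\{y\}\times\mathbb R^p$, and on $\{|z|\ge\eta\}$ for every $\eta>0$. Moreover
$$\int_{\mathbb R^p}|D_zb_h|^p\,dz=\beta\,\mathbf 1_{\{h>0\}}(y),\qquad|D_yb_h|\le\sqrt p\,|Dh|\,|D_zb_h| . \tag{12}$$
So $b_h-c\in W^{1,p}$. Define
$$h_+=\operatorname{dist}(\cdot,O^c),\qquad h_0=\operatorname{dist}(\cdot,O^c\cup K),\qquad h_n=\max\{h_0,h_+/n\}\quad(n\ge1).$$
Writing $z=(z_1,z')$, set for $n\ge0$
$$u_n(y,z)=\begin{cases}b_{h_+}(y,z)&\text{if }z_1\ge0,\\ b_{h_n}(y,-z_1,z')&\text{if }z_1\le0.\end{cases}$$
Extend these maps by $c$ to $M$. They belong to $W^{1,p}(M,N)$. Let $u=u_0$.

**For $n\ge1$, $u_n\in H$.** Consider the map $u_n(y,z_1+\eta\operatorname{sgn}z_1,z')$. It is Lipschitz on each of the two half-spaces. For small $\eta$, its two traces on $\{z_1=0\}$ agree:

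- Where $h_n=h_+$, they agree by symmetry.
- The set $\{h_n\ne h_+\}$ is relatively compact in $O$, so $h_n$ and $h_+$ have a positive lower bound on it. Both traces then equal $c$.

These maps are therefore Lipschitz. They converge to $u_n$ in $W^{1,p}$ as $\eta\to0$, by continuity of translations.

**The defect measure.** The maps $u_n$ and $u$ differ only where $z_1<0$ and $y\in K\cup G_n$, with $G_n=\{0<h_0<h_+/n\}$. Since $\mathcal L^d(G_n)\to0$, (12) shows that the contribution of $G_n$ tends to zero.

On $\{y\in K,\ z_1<0\}$ we have $Du=0$ and $|Dh_n|\le1/n$ almost everywhere, and $u_n=c$ unless $|z|_\infty\le s/n$. Hence (12) gives
$$u_n\to u\ \text{ and }\ D_yu_n\to D_yu\ \text{ in }L^p,\qquad|Du_n-Du|^p\,dy\,dz\rightharpoonup\beta\,\mathcal H^d\llcorner(K\times\{0\}). \tag{13}$$

Return to the metric of $M$. Since $\beta<t$ and the chart is almost isometric, a subsequence gives $\nu\in\mathcal D(u)$ with $\nu\le t\,\mathcal H^d\llcorner E\le\lambda$. By Lemma 6, the corresponding smooth approximating sequence has energy measure $|Du|^p\,dx+\nu$.

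**Finally, $u\notin H$.** For $y\in K$ and $s_1,s_2\in(s,2s)$, consider the $(p+1)$-dimensional box
$$W=[y_1,s_1]\times\{(y_2,\dots,y_d)\}\times[-s_2,s_2]^p .$$
On $\partial W$ the map $u$ equals $c$, except on the face over $y$, where it is a dilate of $b$. So $u|_{\partial W}$ is continuous and not null-homotopic.

Suppose smooth maps $v_j:M\to N$ converge to $u$ in $W^{1,p}$. By Fubini's theorem, a subsequence converges in $W^{1,p}(\partial W)$ for almost every such box. If continuous $N$-valued maps on a $p$-sphere converge in $W^{1,p}$ to a continuous map, they are eventually homotopic to it [BN]. But each $v_j|_{\partial W}$ extends to $W$. This contradiction proves Theorem 2. ∎

When $M$ is a Euclidean ball and $\varepsilon_N<\infty$, carry out this construction with $\Gamma$ flat and with Euclidean coordinates. Approximate each $u_n$ within $1/n$ by a smooth map. By (13), the $d$ derivatives in the $y$ directions then converge in $L^p$, so their $p$-th powers are equi-integrable. Since $u\notin H$, this completes the proof of Corollary 4.

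**The equality case.** Theorems 1 and 2 as stated do not cover the borderline density $\theta_\lambda=\varepsilon_N$. Suppose that $\varepsilon_N$ is finite and isolated in $S$, as it is for $N=\mathbb S^p$. Then Theorem 2 also holds with $\theta_\lambda\ge\varepsilon_N$. Indeed, apply it to $(\varepsilon_N+\eta)\mathcal H^d\llcorner\{\theta_\lambda\ge\varepsilon_N\}$ with $\eta$ small, and then use Theorem 1 to lower the density to $\varepsilon_N$.
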